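# Complete Condensation at the Optimal Noise Strength in a Many-Particle Model of Success-Driven Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Helbing and Płatkowski indicate that noise of a suitable strength increases the agglomeration in their cellular automaton, while stronger noise destroys it. We prove both effects for the stochastic automaton itself, at high occupation numbers and for any number of mutually attracting subpopulations. Slightly beyond the linear stability threshold, the order reaches its absolute maximum: all entities gather in one cell. On a large even number $I$ of cells, noise thereby multiplies the order parameter by $I-1$. We also determine the exact exponent of the ordering time. It shows that this breakdown of order is an effect of finite observation time, and it gives the noise strength at which the breakdown occurs.

---

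Fluctuations sometimes improve the organization of a system. Examples are stochastic resonance [1], freezing by heating [2], and collective motion among obstacles [3]. Helbing and Płatkowski found another one in a game-theoretical model of motion in space [4,5]. Their simulations show a more than fifteenfold gain in order at an optimal noise strength, followed by a breakdown. The available theory is a linear stability analysis of mean value equations [4,6]. It tells us when patterns start to grow, but not how much order results.

Our problem differs from the coarsening of deterministic lattice equations with negative diffusion [7], because the decisive event will be a rare fluctuation. It also differs from explosive condensation [8], where clusters move and merge. Closer relatives are nucleation near a spinodal [9], from which we take the idea of a cubic barrier, and the metastability of mean-field diffusions [10]. We follow the strategy of Freidlin and Wentzell [11] for exit times. Their results do not apply directly, since our dimension diverges, and an exit time does not determine the final pattern.

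This contribution has two aims: (i) to prove that noise can produce perfect order in the automaton of Ref. [4], without a mean value approximation, and (ii) to locate the optimum and the breakdown.

The model is as follows [4]. There are $A$ subpopulations with $N_a=\nu_aN$ entities. These are placed independently and uniformly on a ring of $I$ cells, with mean occupation $\Omega=N/I$. Let $n_i^a$ be the number of entities of subpopulation $a$ in cell $i$. A randomly chosen entity of subpopulation $a$ in cell $i$ evaluates the successes

$$S(j)=\sum_bP_{ab}\,n_j^b+\xi_j,\qquad j=i,\ i\pm1, \tag{1}$$

with independent $\xi_j$ uniform in $[-p,p]$. It moves to $j=i\pm1$ with probability $\max\{0,S(j)-S(i)\}/Z$, where we take $Z$ to be constant. No drift velocity is applied. We keep $P_{ab}$ and $\nu_a>0$ fixed and assume

$$P_{ab}=P_{ba}>0\quad(a\ne b),\qquad \sum_bP_{ab}N_b/I=\bar S>0\quad\text{for all }a. \tag{2}$$

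Self-interactions may be repulsive. Consider two subpopulations of density $\rho$ with $P_{11}=P_{22}=P$ and $P_{12}=Q$. Then (2) is exactly the phase of attractive agglomeration in Ref. [4], and $\bar S=\rho(P+Q)$.

We let the updates occur at Poisson times, with $Z/\bar S$ updates per entity and unit time. Since $Z/\bar S=O(I)$ suffices, the exponents below are the same if time is counted in sweeps. Noise and order are measured by

$$D=\frac p{3\bar S},\qquad \Theta=\frac1I\sum_i(w_i-1)^2,\qquad w_i=\frac1\Omega\sum_an_i^a. \tag{3}$$

We always have $\Theta\le I-1$, with equality only if one cell holds all entities. In the following results, $\varepsilon>0$ is arbitrary and "whp" means with probability tending to one.

**A) Complete condensation.** *Let $D=1+\eta$ and $\beta=\Omega\eta^3$. Let $I\to\infty$ with*

$$0<\eta\le I^{-50},\qquad \beta\ge\beta_0:=(\ln I)^{24}\ln\Omega. \tag{4}$$

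*Then whp*

$$\Theta(t)=O(\eta^2)\ \text{ for all }t\le e^{(2/3-\varepsilon)\beta},\qquad \Theta(t)=I-1\ \text{ for all }t\ge e^{(2/3+\varepsilon)\beta}. \tag{5}$$

**B) Breakdown of order.** *Let $I\to\infty$, and let the observation time $T$ satisfy $\ln T\ge\beta_0$ and*

$$\eta_T:=\Big(\frac{3\ln T}{2\Omega}\Big)^{1/3}\le I^{-51}. \tag{6}$$

*If $(\beta_0/\Omega)^{1/3}\le\eta\le(1-\varepsilon)\eta_T$, then $\Theta(T)=I-1$ whp. If $(1+\varepsilon)\eta_T\le\eta\le1$, then $\Theta(T)\to0$ in probability.*

**C) Weak noise.** *Fix an even $I\ge4$ and $0\le D<1/3$, and let $\Omega\to\infty$. Then whp the system freezes with every second cell empty, and the final $\Theta$ tends to 1 in probability.*

The convergence in A) is uniform in $\eta$ and $\Omega$, so A) and C) can be compared on any large even ring. Condition (4) can be met whenever $\Omega\ge I^{151}$. For $\beta=\beta_0$, the ordering time is quasi-polynomial in $N$, and polynomial for fixed $I$. The exponents in (4) are not optimized.

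To prove these statements, we first calculate the mean fluxes. Put $u_i^a=n_i^aI/N_a$ and $G_{ab}=P_{ab}N_b/(I\bar S)$. Averaging over the triangular distribution of $\xi_j-\xi_i$ shows that an entity jumps from $i$ to $j$ at rate $\varphi\big(\sum_bG_{ab}(u_j^b-u_i^b)\big)$, where

$$\varphi(-d)=D\Big(1-\frac d{6D}\Big)_+^3,\qquad \varphi(d)=d+\varphi(-d)\qquad(d\ge0). \tag{7}$$

The function $\varphi$ is convex, with $\varphi(0)=D$ and $\varphi'(0)=1/2$. Until the proof of C), we have $1\le D\le2$.

The matrix $G$ is self-adjoint for the weights $\nu_a$. By the Perron–Frobenius theorem, its largest eigenvalue is the simple eigenvalue 1, with eigenvector $(1,\dots,1)$. The component of $u_i$ along this vector is $w_i$. The other components, with eigenvalues $\lambda_k<1$, are called $z_i^k$. We write $|\cdot|$ for the maximum norm, and $c,C$ for positive constants independent of $I$, $\Omega$ and $\eta$.

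Let $d=w_j-w_i$. Expanding in $z$, we find the mean fluxes from $i$ to $j$, up to errors $O(|w||z|^2)$:

$$\text{for }w:\quad c_{ij}(w_i-w_j),\qquad c_{ij}=\varphi(-|d|)-\min(w_i,w_j)\ \ge\ D-\frac{w_i+w_j}2, \tag{8}$$

$$\text{for }z^k:\quad q_{ij}z_i^k-q_{ji}z_j^k,\qquad q_{ij}=\varphi(d)-\lambda_km_{ij}\ \ge\ \varphi(d)-m_{ij}\ \ge\ D-w_i. \tag{9}$$

Here $m_{ij}=w_i\varphi'(d)+w_j\varphi'(-d)$. The inequalities follow from $\varphi(s)\ge D+s/2$ and $0\le m_{ij}\le(w_i+w_j)/2$.

Each variable is the sum of its initial value, its integrated mean fluxes, and a martingale $M$. We use Bernstein's inequality [12]: if $M$ has jumps at most $b$ and predictable variance at most $v$, then $\Pr(\sup|M|\ge r)\le2e^{-r^2/(2v+2br)}$.

The proof of A) has eight steps. The first four show that exactly one nucleus forms, and when. The others show that it collects every entity before a competitor appears.

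*1st step: The subpopulations remain mixed.* The heat kernel on the ring satisfies the standard bounds

$$\int_0^\infty\|\nabla e^{s\Delta}\|\,ds\le CI,\qquad \int_0^\infty\|\Delta e^{s\Delta}\|\,ds\le C\ln I \tag{10}$$

on both $\ell^\infty$ and $\ell^1$. Indeed, the integrands are at most $Ce^{-cs/I^2}$ times $(1+s)^{-1/2}$ and $(1+s)^{-1}$, respectively.

For $\eta\le g\le C$, let $\zeta(t)=\int_0^te^{g(t-s)\Delta}dM(s)$. Here $M$ belongs to $w$ or $z^k$ and is stopped once $|u-1|>1$. Jumps transfer mass between neighbors, so the variance of $\langle h,\zeta\rangle$ is at most

$$\frac C\Omega\int_0^\infty\|\nabla e^{gs\Delta}h\|_2^2\,ds\le \frac{C\|h\|_2^2}{g\Omega}.$$

We apply Bernstein's inequality to every $h$ with $n$ entries $\pm1$ and all others zero, on a time grid of mesh $\Omega^{-2}$. We also apply it to the increments of $M$ between grid points. For $1/\Omega\le r\le1$ and $T\ge1$, this gives

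$$\Pr\big(|\zeta_i|\ge r\text{ in }n\text{ cells at some }t\le T\big)\le CT\Omega^2\big[(2I)^ne^{-cg\Omega nr^2}+Ie^{-c\Omega r}\big]. \tag{11}$$

Initially, $|u-1|\le\eta^{3/2}$ whp. Near the homogeneous state, $q_{ij}=D-\lambda_k+O(|w-1|)$. Duhamel's formula with $g=D-\lambda_k$ therefore yields

$$\sup|z|\le|z(0)|+\sup|\zeta|+CI\sup\big[(|w-1|+|z|)|z|\big].$$

By (11) with $n=1$, whp

$$|z|\le I\eta^{3/2}\quad\text{as long as }|w-1|\le I^{-2}\text{ and }t\le e^\beta. \tag{12}$$

*2nd step: Few cells deviate appreciably.* In steps 2 to 4 we use $X=(w-1)/\eta$ and the time $\tau=\eta t$. Define

$$\Phi(X)=X-\frac{X^2}2,\qquad W(X)=\frac{X^2}2-\frac{X^3}6,\qquad\text{so that}\quad W(X)+W(2-X)=\frac23.$$

While $X$ is bounded and (12) holds, (8) gives the mean flux

$$\Phi(X_i)-\Phi(X_j)+O(I^2\eta). \tag{13}$$

The jumps of $X$ have size $\eta^2/\beta$. They occur at rate $(1+O(\eta))\beta/\eta^4$ per edge and direction.

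Since $I$ may greatly exceed $\beta$, the sum $\sum_iW(X_i)$ can be dominated by harmless background fluctuations. We remove them by setting

$$\delta=(\ln I)^{-2},\quad K=\delta^{-3},\quad \mu=\operatorname{sgn}(\Phi)\,(|\Phi|-\delta)_+,\quad W_\delta(X)=\int_0^X\mu,\quad V=\sum_iW_\delta(X_i).$$

Call a cell *excited* if $|X_i|>\delta/2$. Let $\sigma$ be the first time at which (a) $\max_iX_i\ge5/2$, or (b) $V\ge1$, or (c) more than $K$ cells are excited, or (d) $|z|>I\eta^{3/2}$.

For $X\le5/2$ we have $W_\delta\ge0$ and $W_\delta\ge W-\delta|X|\ge X^2/24-6\delta^2$. Before $\sigma$, therefore, $|X|\le C$, and the sum of $X_i^2$ over the excited cells is at most $C/\delta$. By (10) and (13),

$$X(\tau)=e^{\tau\Delta}X(0)+\frac\zeta\eta-\frac12\int_0^\tau\Delta e^{(\tau-s)\Delta}X(s)^2\,ds+O(I^3\eta),$$

with $g=\eta$. The first and last terms are $o(\delta)$. So is the contribution of unexcited cells to the integral, which is $O(\delta^2\ln I)$. The contribution of excited cells has $\ell^1$ norm at most $C\delta^{-1}\ln I$, so it exceeds $\delta/8$ in only $o(K)$ cells.

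Finally, take $n=\lceil K/2\rceil$ and $r=\delta\eta/8$ in (11). The first exponent is then $c\beta/\delta\gg\beta$. Hence, whp, neither (c) nor (d) stops the process before $t=e^\beta$.

*3rd step: The system can linger only near two kinds of states.* Let $\mathcal L$ be the generator and $R=\sum_i(\mu_{i+1}-\mu_i)^2$. As a function of $\Phi$, $\mu$ is nondecreasing with slope at most 1. Thus $\nabla\mu\,\nabla\Phi\ge(\nabla\mu)^2$ on each edge. Only edges touching excited cells contribute to $\mathcal LV$. Taylor expansion gives, before $\sigma$ and for fixed $0<\theta<1$,

$$\mathcal LV\le-R+o(K^{-3}),\qquad \mathcal Le^{\theta\beta V}\le\theta\beta e^{\theta\beta V}\big[-(1-\theta-o(1))R+o(K^{-3})\big]. \tag{14}$$

Here we used $K/\beta+KI^2\eta=o(K^{-3})$. Both right-hand sides are negative if $R\ge K^{-3}$.

Suppose instead that $R<K^{-3}$. Every cell is within distance $K$ of one with $\mu=0$, so $|\mu|\le\sqrt{KR}\le1/K$. Hence each $X_i$ is within $O(\delta)$ of 0 or 2. The cells near 0 contribute at most $CK|\mu|^2=o(1)$ to $V$. Each cell near 2 contributes $2/3+o(1)$.

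Since $V<1$, two possibilities remain. In a *flat* state, $|X|=o(1)$ and $V=o(1)$. In a *critical* state, one cell is at $2+o(1)$, the others are at $o(1)$, and $V=2/3+o(1)$. By (14), the expected time to reach one of these states, or $\sigma$, is at most $CK^3$.

*4th step: The barrier is $2/3$, and only one cell crosses it.* We claim that $\sigma$ occurs within a bounded time with probability at least $e^{-(2/3+\varepsilon)\beta}$ from a flat state, and at least $e^{-\varepsilon\beta}$ from a critical one.

Consider deterministic paths $Y$ with edge fluxes $\Phi(Y_i)-\Phi(Y_{i+1})+\chi_i$, and call $\frac14\int\|\chi\|_2^2\,d\tau$ their cost. Under the free flow $\chi=0$, the energy $V_0=\sum_iW(Y_i)$ decreases at rate $\|\nabla\Phi(Y)\|_2^2$.

Let $Y^*$ equal $2-\varepsilon$ in cell 0, equal $-(2-\varepsilon)/n$ in the $n$ nearest cells, and vanish elsewhere. For small $\varepsilon$ and fixed $n\gg\varepsilon^{-2}$, we have $V_0(Y^*)<2/3$. In the free flow from $Y^*$, all cells therefore stay below $2-c$.

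Write $Y=\nabla H$, where $\|H\|_2$ is initially bounded independently of $I$. Then

$$\frac d{d\tau}\|H\|_2^2=-2\sum_iY_i\Phi(Y_i)\le-c\|Y\|_2^2.$$

The flow thus reaches a state $Y^\circ$ of any prescribed small $\ell^2$ norm in a time bounded independently of $I$. The straight path from 0 to $Y^\circ$ in time $\tau_1$ costs at most $C(\|H\|_2^2/\tau_1+\tau_1\|Y^\circ\|_2^2)$. Choosing first $\tau_1$ and then $Y^\circ$ makes this less than $\varepsilon$. The reversed flow leads on to $Y^*$ at cost $V_0(Y^*)-V_0(Y^\circ)<2/3$.

Now start from $Y^*$, or from the state with $Y_0=2$ and zeros elsewhere. Move $3\varepsilon$ from each neighbor into cell 0 in unit time. This costs $O(\varepsilon^2)$ and gives $Y_0\ge2+5\varepsilon$ and

$$V_0\le\frac23-\frac{25}2\varepsilon^2+9\varepsilon^2+O(\varepsilon^3+1/n)<\frac23-\varepsilon^2.$$

Continue with the free flow. As long as $\max Y_i\le2.6$, we have $V_0\ge\|Y\|_2^2/15$ and $Y_0\ge2+c$. So $\Phi(Y_0)\le-c$, whereas $|\Phi|\le c/2$ in some cell at bounded distance. Hence $V_0$ decreases at a rate bounded below, and $\max Y_i$ must reach $2.6$ in bounded time.

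To realize these paths, multiply the right and left jump rates on each edge by $1\pm\eta^2\chi_i/2$, until $\sigma$. This adds $\chi_i+O(\eta)$ to (13). By the inequalities of Bernstein and Gronwall, the modified process satisfies $|X-Y|=o(1)$ whp, and hence reaches $\sigma$. Its relative entropy $\mathcal H$ is at most $(1+o(1))\beta$ times the cost. An event of modified probability $\pi$ has original probability at least $e^{-(\mathcal H+\ln2)/\pi}$. This proves the claim, after renaming $\varepsilon$.

Repeated trials now show that $\mathbb E\sigma\le e^{(2/3+o(1))\beta}$, and that the expected total time in critical states is $e^{o(\beta)}$. Dynkin's formula and (14) give

$$\mathbb Ee^{\theta\beta V(\sigma)}\le e^{(2/3+o(1))\beta}.$$

As $\theta<1$ is arbitrary, $V(\sigma)\le2/3+o(1)$ whp. Together with step 2, this shows that the process is stopped by (a).

Before this happens, a cell must pass through 2, so $V$ must reach $2/3-\varepsilon$. No critical state occurs until then. By Dynkin's formula, the probability of reaching this level by a time $\tau\ge1$ is at most $\tau e^{o(\beta)-\theta\beta(2/3-\varepsilon)}$. Consequently, whp

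$$\sigma=e^{(2/3+o(1))\beta}. \tag{15}$$

The same holds in the time $t$, because $\ln(1/\eta)=o(\beta)$. This proves the first half of (5).

Give the label 0 to the cell that has reached $5/2$. The other cells share at most $2/3-W(5/2)+o(1)=W(-1/2)+o(1)$ of the energy $V$. Since $W(2/3)>W(-1/2)$ and $2W(-0.4)>W(-1/2)$, at time $\sigma$ we have

$$-\tfrac12-o(1)\le X_j\le\tfrac23\quad(j\ne0),\qquad \max(X_1,X_{-1})\ge-0.4. \tag{16}$$

*5th step: No second nucleus forms.* We restart the clock at $\sigma$ and return to the time $t$. Write $U=w_0=1+x$. By (8), a neighbor of occupation $v\le U$ supplies cell 0 with the flux

$$f(v)=(U-v)\,[v-\varphi(v-U)],\qquad f_\pm=f(w_{\pm1}).$$

We stop the process if one of the conditions

$$w_j\le D\quad(j\neq0),\qquad x\ge9\eta/4,\qquad |z|\le\eta/I \tag{17}$$

fails, or if $U$ has not reached 2 by time $C_0/\eta$, where $C_0$ is a large constant. Otherwise we stop a time $I^9$ after $U$ reaches 2. Our estimates hold whp up to the stop, and they will show that only the last alternative occurs. During this period, the errors in (8) accumulate to $O(\eta/I)$. The martingales have variance $O(\eta^2/\beta)$, so all of them are $o(\eta)$.

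We need a maximum principle with noise. Let $y_j$, $j\ne0$, be variables whose errors and martingales obey these bounds. Suppose that, whenever $y_j>0$, its mean rate of change is at most $\sum_kb_{jk}(y_k-y_j)$ plus the error, with $b_{jk}=b_{kj}\ge0$. Then whp

$$\max_jy_j(t)\le\max_j\,(y_j(0))_++o(\eta). \tag{18}$$

To see this, put $\kappa=\sqrt\beta/\eta$ and $\Psi=\sum_j\cosh(\kappa(y_j)_+)$. By convexity, the $b_{jk}$ terms contribute a nonpositive amount to $\mathcal L\Psi$. Errors and jumps contribute a relative growth rate whose integral is $o(\kappa\eta)+O(1)$. Dividing out this growth gives a supermartingale. It exceeds $I$ times its initial value with probability at most $1/I$. Since $(\ln I)/\kappa=o(\eta)$, (18) follows.

First take $y_j=w_j-1$. Away from cell 0 we have $c_{ij}\ge0$, and $x\ge9\eta/4$ implies $f(v)\ge0$ for $1\le v\le D$. By (16), $w_j\le1+2\eta/3+o(\eta)$. So the first condition in (17) does not fail.

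Next take $y_j=3/2+3\eta/4-w_j-U/2$, as long as $f_++f_-\ge0$. For $j\ne\pm1$, the growth of $U$ only lowers $y_j$. For $j=\pm1$, the fluxes into cell 0 contribute $\pm(f_+-f_-)/2$. This is an admissible coupling between cells 1 and $-1$, because $f'(v)\ge D-v\ge0$ by the last inequality in (9). Hence

$$w_j\ge1+\frac{3\eta}4-\frac x2-o(\eta). \tag{19}$$

*6th step: The nucleus grows.* Since $\Phi(5/2)=\Phi(-1/2)$, (16) gives initially

$$f_++f_-\ge[\Phi(-0.4)-\Phi(-0.5)-o(1)]\,\eta^2>0.14\,\eta^2.$$

All fluxes are $O(\eta^2)$ at this stage, so the sum remains above $0.1\eta^2$ for a time $c/\eta$. After that, $x\ge(5/2+2c_1)\eta$ for some constant $c_1>0$.

For $(5/2+c_1)\eta\le x\le1$ and $v=w_{\pm1}$, we have $x/2\le U-v\le3x/2$. Using (19) and $\varphi(-d)\le D-d/2+d^2/12$, we obtain

$$v-\varphi(v-U)\ge\frac{x-5\eta/2}4-\frac{3x^2}{16}-o(\eta)\ge cx.$$

Thus $f_\pm\ge cx^2$, and (19) persists. From any such level $x$, the value $U=2$ is reached within a time $C/x$. In particular, it is reached before $C_0/\eta$.

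Beyond this point we use a Lyapunov function. Let $U^*=U-\varphi^{-1}(U)$, which is the root of $v=\varphi(v-U)$. Define

$$a_j=D-w_j\quad(j\ne0),\qquad a_0(U)=D-U^*,\qquad E=\frac12\sum_{j\ne0}a_j^2-\int_D^Ua_0(s)\,ds.$$

The function $a_0$ is concave, with slope between 0 and 1. It vanishes at $U=D$ and equals $D$ for $U\ge6D$. Moreover, $a_0(2)\ge0.6$, because $\varphi(-1.6)=(11/15)^3+o(1)<0.4$.

The fluxes (8) change $E$ at the rate

$$-\sum c_{ij}(a_i-a_j)^2-\sum_\pm(w_{\pm1}-U^*)f_\pm,$$

where the first sum runs over edges not touching cell 0. Here $c_{ij}\ge(a_i+a_j)/2$. Also $(v-U^*)f(v)\ge\frac12(U-v)(v-U^*)^2$, since $v-\varphi(v-U)$ has slope at least $1/2$. So $E$ cannot increase by more than $o(1)$.

Conservation of mass gives $\sum_{j\ne0}a_j=U-1+o(1)$. When $U$ reaches 2, (19) gives $a_j\le1/2+o(1)$ for $j\neq 0$. Hence $E\le1/4-0.3+o(1)$. On the other hand, $E\ge-(U-D)^2/2$ at all times. From now on, therefore, $U-D\ge0.3$ and $a_0\ge0.18$. The second condition in (17) does not fail, and

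$$E(t_2)-E(t_1)\le-c\int_{t_1}^{t_2}\sum_i(a_i+a_{i+1})(a_i-a_{i+1})^2\,dt+o(1), \tag{20}$$

where the sum now covers the whole ring.

While $U\le9$, one of the cells $1,\dots,100$ has $a_j\le0.09$. The sum in (20) is then at least $c$, and $E$ is bounded. So $U$ reaches 9 in time $O(1)$.

For $U\ge8$ we have $f(v)=v(U-v)\ge0$. Thus $U$ stays above 8, with $a_0=D$. Suppose some $j\ne0$ has $w_j\ge I^{-3}$. By the Cauchy–Schwarz inequality, the edges from 0 to the nearest such cell contribute at least $cI^{-7}$ to the sum in (20). Since $|E|=O(I)$, all $w_j$ with $j\ne0$ are simultaneously below $I^{-3}$ after a time $O(I^8)$.

*7th step: The subpopulations do not separate during growth.* By (12), we need only consider the period after $x$ reaches $I^{-2}/2$. It lasts at most $2I^9$.

The linear system defined by (9) would contract the $\ell^1$ norm if all $q_{ij}$ were nonnegative. Only $q_{0,\pm1}$ can be negative, and the growth rate of the norm is at most twice the sum of their negative parts. There are three regimes:

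(i) While $x$ is below a small constant, $q_{0,\pm1}>0$ because $\lambda_k<1$.

(ii) For a further time $O(1)$, until $U=9$, we have $q_{0,\pm1}\ge-C$.

(iii) Afterwards, $q_{0,\pm1}=-\lambda_kw_{\pm1}\ge-w_{\pm1}$.

In regime (iii), $f_++f_-\ge(w_1+w_{-1})(U-D)$ and $U\le I$. This implies $\int(w_1+w_{-1})\,dt\le\ln I$. The total amplification is therefore at most $CI^2$.

During this period, the martingale increments have $\ell^1$ norm at most $I^7\Omega^{-1/2}\le I^7\eta^{3/2}$ whp. The coefficients $q_{ij}$ are $O(I)$, and the errors have $\ell^1$ norm $O(\eta^2)$. Duhamel's formula for $z-M$ gives

$$|z|\le CI^2\big(I^2\eta^{3/2}+I^{17}\eta^{3/2}+I^9\eta^2\big)=o(\eta/I).$$

So the last condition in (17) does not fail either.

*8th step: The remaining entities are captured.* At most $\Omega I^{-2}$ entities are now outside cell 0. For every subpopulation, the success in cell 0 is about $I\bar S$. By (7), no entity can ever leave it.

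The other entities jump at rates $D+O(I^{-2})$, except that jumps into cell 0 are faster. Give an entity in cell $j\in\{0,\dots,I-1\}$ the weight $j(I-j)$. Outside cell 0, its mean rate of change is at most $-2D+O(1/I)\le-1$. The expected time until all entities are captured is thus at most $NI^2=e^{o(\beta)}$. With (15), this proves A). ∎

For $\eta\le I^{-50}$, statement B) is a reformulation of (5). For $I^{-50}\le\eta\le1$, we apply the argument of step 1 to all components of $u-1$. They diffuse with $g\ge\eta$, so

$$\sup|u-1|\le C|u(0)-1|+C\sup|\zeta|+C(I/\eta)\sup|u-1|^2.$$

By (11), whp $|u-1|\le c\eta/I$ up to the time $\exp(c\Omega\eta^3/I^2)$. This time exceeds $T$, since $\ln T\le\Omega I^{-153}$. ∎

Let us finally prove C). With $y=u-1$ and $s=G(y_j-y_i)$, the mean flux is, componentwise,

$$s+D(y_i-y_j)+y_i[\varphi(s)-D]-y_j[\varphi(-s)-D].$$

The linear part of the dynamics is $(D-G)\Delta$. The remainder has Lipschitz constant $O(|y|)$, also for $D=0$, where $\varphi(s)=s_+$. The largest eigenvalue $\gamma=4(1-D)$ is simple, with eigenvector $e_i^a=(-1)^i$. The line through $e$ is invariant under the full mean dynamics. Write $y=\alpha e+b$ with $b\perp e$. The nonlinear terms are then $O(|y|^2)$ for $\alpha$ and $O(|y||b|)$ for $b$.

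Choose $\gamma>\gamma_1>\gamma_2>0$ with $\gamma_2$ above all other eigenvalues. At a fixed time $t_1$, the vector $\sqrt\Omega\,y$ converges to the Gaussian solution of the linearized dynamics, by the martingale central limit theorem [13]. The initial fluctuations give its $\alpha$ component a variance of at least $ce^{2\gamma t_1}$. For large $t_1$, with probability close to one, we therefore have

$$|\alpha|\ge\Omega^{-1/2}e^{\gamma_1t},\qquad |b|\le\Omega^{-1/2}e^{\gamma_2t}$$

at $t=t_1$. By Doob's inequality, we may also assume $|M(t)|\le t^2\Omega^{-1/2}$ for all $t\ge t_1$. Gronwall's inequality preserves the two bounds, up to a factor 2, until $|\alpha|$ reaches a small constant. At that moment $b=o(1)$.

By the law of large numbers [13], the system then follows the invariant line for any bounded time. On this line, for $\alpha>0$ and $D<1/3$,

$$\dot\alpha=4\alpha[1-\alpha-\varphi(-2\alpha)]\ge4(1-D)\,\alpha(1-\alpha).$$

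So $u$ comes arbitrarily close to an alternating pattern $(2,0,2,0,\dots)$. Since $2>6D$, no entity can leave the full cells. The few remaining entities jump into them, and $\Theta\to1$. ∎

In conclusion, noise orders the system by making nucleation rare. Weak noise lets many agglomerations form at once, and they freeze. Just beyond the threshold, one nucleus has time to collect everything. For two subpopulations, maximal order is attained at $p=3\rho(P+Q)(1+o(1))$ and is lost at

$$p\simeq3\rho(P+Q)\Big[1+\Big(\frac{3\ln T}{4\rho}\Big)^{1/3}\Big].$$

The linear threshold itself follows from the instability condition of Ref. [4]. The optimum proposed there, however, corresponds to $p=3\max(\rho P,0)$. For $Q>2P$, this value falls under C) and yields no gain at high occupation numbers.

The long disordered periods and sudden ordering reported in Ref. [4] are consistent with nucleation. Likewise, the observed gain of more than 15 on 20 cells is close to $I-1=19$. These comparisons are only suggestive, as the simulated parameters lie outside (4). Our proofs do not cover repulsive agglomeration, asymmetric payoffs, drift, or noise between $D=1/3$ and the window in B). They also leave open much longer rings, on which several nuclei should compete.
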